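\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Theo}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{Theorem}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[The one sided main lemma]{A short proof of Jategaonkar's main lemma for one sided noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vyas' version of Jategaonkar's main lemma for right noetherian rings. Its central assertion, which answers a question of Goodearl and Warfield, follows by choosing one regular element so as to minimize a uniform dimension. The same element gives an elementary proof of the homological criterion for a link between prime ideals.
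\end{abstract}

\maketitle

Throughout, rings are associative and have an identity element.

How much of the theory of links between prime ideals needs a chain condition on both sides? The theory rests on Jategaonkar's main lemma (see \cite{JAT} or \cite[Theorem 12.1]{GW}), which concerns a module with two layers over a noetherian ring. Outside an exceptional case, the lemma says that the primes attached to the layers are linked, and that the upper layer is torsionfree if the lower one is. The classical proof of the last assertion uses the left noetherian hypothesis, and Goodearl and Warfield asked whether this can be avoided \cite[Exercise 12P, p.~219]{GW}.

Vyas showed that it can, by proving the following result \cite[Theorem 1.14]{VYAS}. We reprove it in \textsection 1, as Theorem \ref{main}.

\begin{Theo}
Suppose that $0\lneq U\lneq_{e} M$ is an affiliated series of a module over a right noetherian ring $R$, and that its affiliated primes are $Q$ and $P$, in that order. Write $E$ for the injective hull of $M$. Exactly one of the following holds:
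\begin{itemize}
\item[i.)] $P\lneq Q$ and $U\lneq \ann_{M}(P)$.
\item[ii.)] The boundary map embeds $M/U$ in $\Ext^{1}_{R}(R/P,\ann_{E}(Q))$.
\end{itemize}
In case ii.), $\Ext^{1}_{R}(R/P,\ann_{E'}(Q))$ has a fully faithful $R/P$-submodule for some indecomposable summand $E'$ of $E$ with assassinator $Q$, and $M/U$ is torsionfree over $R/P$ whenever $U$ is torsionfree over $R/Q$.
\end{Theo}

The only earlier proof known to us is the one in \cite{VYAS}, where the embedding in ii.) is likewise the boundary map. That proof obtains torsionfreeness from the structure of tame injective modules and of an $\Ext$ bimodule over the Goldie quotient ring of $R/Q$. We instead choose an element $c$, regular modulo $P$, for which $c\cdot((P\cap Q)/PQ)$ has the least possible uniform dimension. A few lines then show that, in case ii.) with $U$ torsionfree, $c$ kills the torsion submodule of $M/U$.

In \textsection 2, which is not needed for the theorem above, we recover the link criterion of \cite[Theorems 2.4 and 2.5]{VYAS} without the spectral sequence used there. The following is Theorem \ref{link}.

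\begin{Theo}
Let $P$ and $Q$ be prime ideals of a right noetherian ring $R$, and let $V$ be a non-zero torsionfree injective $R/Q$-module. The following are equivalent:
\begin{itemize}
\item[i.)] $P\rightsquigarrow Q$.
\item[ii.)] $\Ext^{1}_{R}(R/P,V)$ is a faithful $R/P$-module.
\item[iii.)] $\Ext^{1}_{R}(R/P,V)$ has a non-zero torsionfree $R/P$-submodule.
\end{itemize}
\end{Theo}

Modules are right modules unless we say otherwise. We write $\leq_{e}$ for an essential inclusion, and $C_{R}(P)$ for the multiplicatively closed set of elements of $R$ that are regular modulo $P$. A module is \textit{fully faithful} if it is non-zero and all of its non-zero submodules are faithful.

\section{Uniform Dimension and the Main Lemma}

We use the following textbook facts about uniform dimension \cite[Chapter 5]{GW} and torsion \cite[Proposition 6.13 and Chapter 7]{GW}.

\begin{itemize}
\item[(A)] A noetherian module $N$ has finite uniform dimension, and any submodule with the same uniform dimension is essential. The injective hull of $N$ is a finite direct sum of indecomposable injectives. If $N\neq 0$, then $N$ has a cyclic uniform submodule.
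\item[(B)] In a prime right noetherian ring, every essential right ideal contains a regular element. If $N$ is a module over such a ring, the elements of $N$ killed by a regular element form a submodule $t(N)$, and $N/t(N)$ is torsionfree. If $N'\leq_{e}N$, then $N/N'$ is torsion. Non-zero torsionfree modules are fully faithful.
\end{itemize}

Given prime ideals $P$ and $Q$ of $R$, we always write
$$I=P\cap Q,\qquad B=I/PQ.$$
Both $PI$ and $IQ$ lie in $PQ$, so $B$ is an $(R/P,R/Q)$-bimodule. For an $R/Q$-module $V$, the rule $(fr)(b)=f(rb)$ therefore makes $\Hom_{R}(B,V)$ a right $R/P$-module.

\begin{Lemma}\label{key}
Let $P$ and $Q$ be prime ideals of a right noetherian ring $R$. There is an element $c\in C_{R}(P)$ which kills the torsion submodule of the $R/P$-module $\Hom_{R}(B,V)$, for every torsionfree $R/Q$-module $V$.
\end{Lemma}

\begin{proof}
Choose $c\in C_{R}(P)$ so that the noetherian right $R/Q$-module $cB$ has least uniform dimension. Let $f\in\Hom_{R}(B,V)$ be torsion. Then $fc$ is also torsion, so $fcd=0$ for some $d\in C_{R}(P)$; that is, $f(cdB)=0$. Since $cdB\leq cB$ and $cd\in C_{R}(P)$, the choice of $c$ gives $cdB\leq_{e}cB$. Thus $f(cB)$ is an image of the torsion $R/Q$-module $cB/cdB$. As $V$ is torsionfree, $f(cB)=0$, which says that $fc=0$.
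\end{proof}

Let us spell out the terms in the theorem. To say that $0\lneq U\lneq M$ is an \textit{affiliated series} with primes $Q$ and $P$ means that $U=\ann_{M}(Q)$, that $MP\leq U$, and that $Q$ and $P$ are maximal among the annihilators of non-zero submodules of $M$ and of $M/U$, respectively. In particular, $U$ is fully faithful over $R/Q$ and $M/U$ is fully faithful over $R/P$. A uniform module has \textit{assassinator} $Q$ when it contains a fully faithful $R/Q$-module.

For any $R$-module $V$, the sequence $0\to P\to R\to R/P\to 0$ gives
\begin{equation}\label{ext}
\Ext^{1}_{R}(R/P,V)=\Hom_{R}(P,V)\big/\{\,p\mapsto vp \mid v\in V\,\},
\end{equation}
with $R$ acting by $(gr)(p)=g(rp)$. When $V$ contains $U$, the \textit{boundary map} is the homomorphism
$$\partial:M/U\longrightarrow\Ext^{1}_{R}(R/P,V),\qquad m+U\longmapsto[\,p\mapsto mp\,].$$
Up to sign, this is the connecting homomorphism of $0\to U\to M\to M/U\to 0$, followed by the map induced by $U\leq V$.

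\begin{Theorem}[Vyas]\label{main}
Suppose that $0\lneq U\lneq_{e} M$ is an affiliated series of a module over a right noetherian ring $R$, and that its affiliated primes are $Q$ and $P$, in that order. Write $E$ for the injective hull of $M$. Exactly one of the following holds:
\begin{itemize}
\item[i.)] $P\lneq Q$ and $U\lneq \ann_{M}(P)$.
\item[ii.)] The boundary map $\partial$ embeds $M/U$ in $\Ext^{1}_{R}(R/P,\ann_{E}(Q))$.
\end{itemize}
In case ii.), $\Ext^{1}_{R}(R/P,\ann_{E'}(Q))$ has a fully faithful $R/P$-submodule for some indecomposable summand $E'$ of $E$ with assassinator $Q$, and $M/U$ is torsionfree over $R/P$ whenever $U$ is torsionfree over $R/Q$.
\end{Theorem}

\begin{proof}
If i.) holds, then $\partial$ kills the non-zero module $\ann_{M}(P)/U$, so ii.) fails. Assume from now on that i.) fails. We claim that
\begin{equation}\label{annI}
\ann_{M}(I)=U.
\end{equation}
Certainly $UI=0$. If $P\leq Q$, then $I=P$, and \eqref{annI} holds either because $P=Q$ or because i.) fails. If $P\nleq Q$, then $\ann_{U}(P)=0$ by full faithfulness, so $\ann_{M}(P)=0$ since $U\leq_{e}M$. Hence $mI=0$ implies in turn that $mQP=0$, $mQ=0$ and $m\in U$. This proves the claim.

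If $\partial(m+U)=0$, there is a $v\in\ann_{E}(Q)$ with $mp=vp$ for all $p\in P$. Then $mI=vI=0$, so $m\in U$. Thus ii.) holds.

To find $E'$, choose $m\in M$ such that $L=(mR+U)/U$ is uniform. An injective hull of $mR$ inside $E$ is a summand $E_{1}\oplus\dots\oplus E_{n}$ of $E$, with each $E_{i}$ indecomposable. Since $mRP\leq mR\cap U\leq\bigoplus_{i}\ann_{E_{i}}(Q)$, the map $\partial$ embeds $L$ in the summand $\bigoplus_{i}\Ext^{1}_{R}(R/P,\ann_{E_{i}}(Q))$. As $L$ is uniform, one of the $n$ projections is injective on it; let $E'$ be the corresponding $E_{i}$. The module $L$ is fully faithful over $R/P$, and $E'$ has assassinator $Q$ because $E'\cap U\neq 0$.

Finally, suppose that $U$ is torsionfree. As $MI\leq U$ and $MPQ=0$, each $m\in M$ defines a map $B\to U$, $x+PQ\mapsto mx$. By \eqref{annI}, this embeds the $R/P$-module $M/U$ in $\Hom_{R}(B,U)$. Lemma \ref{key} shows that $t(M/U)$ is killed by an element $c\notin P$. Since $M/U$ is fully faithful, $t(M/U)=0$.
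\end{proof}

We pause to compare this with the earlier arguments. Multiplying $M$ against $P\cap Q$, and comparing uniform dimensions, both belong to the classical proof of \cite[Theorem 12.1]{GW}. There one passes to a quotient $B'$ of $B$ which is torsionfree on the left, so that $dB'\cong B'$, and hence $dB'\leq_{e}B'$, for every $d\in C_{R}(P)$. It is left torsionfreeness that calls for the left noetherian hypothesis. Lemma \ref{key} makes do with $cdB\leq_{e}cB$, which can always be arranged by passing to a stable image, in the manner of Fitting's lemma.

The idea of embedding $M/U$ in a module whose torsion submodule is unfaithful is due to Vyas \cite[Proposition 1.8 and Corollary 1.10]{VYAS}. To produce such a module, he decomposes all of $E$ into indecomposables and commutes $\Ext$ with this possibly infinite sum. He identifies each summand with the tame injective $E_{Q}$, and $\ann_{E_{Q}}(Q)$ with the simple module over the Goldie quotient ring $\mathcal{Q}(R/Q)$. He then applies a result on bimodules, \cite[Lemma 8.3]{GW}, to $\Ext^{1}_{R}(R/P,\mathcal{Q}(R/Q))$, using its finite generation as a left $\mathcal{Q}(R/Q)$-module. Lemma \ref{key} replaces all of these steps. In particular, the answer to the question of Goodearl and Warfield consists of that lemma, the equality \eqref{annI} and the last paragraph of the proof, none of which involves an injective module, a quotient ring or $\Ext$.

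\section{The Link and Hom}

We now show that Lemma \ref{key} also gives the homological criterion for a link. We use the one sided definition, as in \cite[Definition 1.12]{VYAS}.

\begin{Definition}
For prime ideals $P$ and $Q$ of a right noetherian ring $R$, there is a \textit{link} $P\rightsquigarrow Q$ if $B$ has a proper sub-bimodule $K$ such that $B/K$ is fully faithful over $R/P$ on the left and torsionfree over $R/Q$ on the right.
\end{Definition}

The next isomorphism is a case of the duality between $\Ext$ and $\operatorname{Tor}$ in \cite[Chapter VI, \textsection 5]{CE}. It is obtained from a spectral sequence in \cite[\textsection 2]{VYAS}, but can be read off from \eqref{ext}.

\begin{Lemma}\label{iso}
Let $P$ and $Q$ be prime ideals of a ring $R$, and let $V$ be an injective $R/Q$-module. Restriction from $P$ to $I$ induces an isomorphism of $R/P$-modules
$$\Ext^{1}_{R}(R/P,V)\cong\Hom_{R}(B,V).$$
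\end{Lemma}

\begin{proof}
Every homomorphism $g:P\to V$ kills $PQ$, so restriction is an $R$-linear map $\Hom_{R}(P,V)\to\Hom_{R}(B,V)$. It is onto because $B\leq P/PQ$ is an inclusion of $R/Q$-modules. Its kernel contains the maps $p\mapsto vp$, since $VI=0$. Conversely, if $g(I)=0$, then $g$ induces a map on $P/I\cong(P+Q)/Q$. This extends to $R/Q$, so $g$ has the form $p\mapsto vp$.
\end{proof}

The maximal choice in the following proof is adapted from \cite[Theorem 2.3]{VYAS}.

\begin{Proposition}\label{bimod}
Let $P$ and $Q$ be prime ideals of a right noetherian ring $R$, and let $V$ be a fully faithful $R/Q$-module. Suppose that $\Hom_{R}(B,V)$ has a fully faithful $R/P$-submodule $F$. Then some quotient of the $(R/P,R/Q)$-bimodule $B$ is fully faithful on both sides. If $V$ is torsionfree, then $P\rightsquigarrow Q$.
\end{Proposition}

\begin{proof}
For each non-zero submodule $L\leq F$, the intersection $K(L)=\bigcap_{f\in L}\ker f$ is a proper sub-bimodule of $B$. Choose $L$ so that $K=K(L)$ is maximal among these. As a right module, $B/K$ embeds in a product of copies of $V$. It is therefore fully faithful on the right, and is torsionfree on the right if $V$ is.

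Suppose that a left submodule $N/K$ of $B/K$ is killed by an ideal $J\gneq P$. Then $N\leq K(LJ)$. But $LJ$ is a non-zero submodule of $L$, because $F$ is fully faithful, so $K(LJ)=K$ by maximality. Hence $N=K$, and $B/K$ is fully faithful on the left.
\end{proof}

\begin{Theorem}\label{link}
Let $P$ and $Q$ be prime ideals of a right noetherian ring $R$, and let $V$ be a non-zero torsionfree injective $R/Q$-module. The following are equivalent:
\begin{itemize}
\item[i.)] $P\rightsquigarrow Q$.
\item[ii.)] $\Ext^{1}_{R}(R/P,V)$ is a faithful $R/P$-module.
\item[iii.)] $\Ext^{1}_{R}(R/P,V)$ has a non-zero torsionfree $R/P$-submodule.
\end{itemize}
\end{Theorem}

\begin{proof}
By Lemma \ref{iso}, we may work with $H=\Hom_{R}(B,V)$.

i.) $\Rightarrow$ ii.) Let $B/K$ be as in the definition of a link, and let $r\in R\setminus P$. There is a $b\in B$ for which $y=rb+K$ is non-zero. Since $y$ is not torsion, its right annihilator in $R/Q$ is not essential, and so meets some non-zero right ideal $X$ of $R/Q$ trivially. As $V$ is faithful, $vX\neq 0$ for some $v\in V$. The map $yX\to V$, $yx\mapsto vx$, is then well defined and non-zero. Extending it to $B/K$ gives an $f\in H$ with $f(rb)\neq 0$. Thus $Hr\neq 0$.

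ii.) $\Rightarrow$ iii.) By Lemma \ref{key}, $t(H)$ is unfaithful, so $H/t(H)$ is non-zero and torsionfree. By (B), $t(H)$ is not essential in $H$. Any non-zero submodule meeting it trivially is torsionfree.

iii.) $\Rightarrow$ i.) Non-zero torsionfree modules are fully faithful, so Proposition \ref{bimod} applies.
\end{proof}

Taking $V=\ann_{E_{Q}}(Q)$ gives \cite[Theorems 2.4 and 2.5]{VYAS}.

\begin{Rem}
Suppose that $U$ is torsionfree in Theorem \ref{main}. In case ii.), Proposition \ref{bimod} applied to $M/U\leq\Hom_{R}(B,U)$ gives a link $P\rightsquigarrow Q$. In case i.), no homomorphism at all embeds $M/U$ in $\Ext^{1}_{R}(R/P,\ann_{E}(Q))$. Indeed, $\ann_{E}(Q)$ is torsionfree, being an essential extension of $U$, so such an embedding would make the fully faithful module $M/U$ torsionfree, by Lemmas \ref{key} and \ref{iso}. However, $\ann_{M}(P)/U$ is non-zero, and is torsion over $R/P$ by (B).
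\end{Rem}

\end{document}
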